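\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Pee{\mathbb{P}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\Lim{\mathcal{L}}
\def\A{\overline{\mathcal{A}}_{\mathrm{gen}}}
\def\rk{\operatorname{rank}}
\def\Aut{\operatorname{Aut}}

\title[Roots and the ample cone of an anticanonical pair]{When do the roots of an anticanonical pair\\ determine its ample cone?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rational surface, anticanonical cycle, Looijenga root, ample cone}
\subjclass{14J26}

\begin{document}

\begin{abstract}
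Let $Y$ be a rational surface with a negative definite anticanonical cycle $D$, let $\Lambda$ be the lattice orthogonal to the components of $D$, and let $R\subseteq\Lambda$ be the set of Looijenga roots. Friedman proved that an isometry of $H^2(Y;\Z)$ preserving the positive cone, the components of $D$ and the set $R$ preserves the generic ample cone, provided that some roots span a negative definite subspace of codimension one in $\Lambda\otimes\R$. We determine exactly the pairs for which this conclusion holds. Let $M$ be the orthogonal complement of $R$ in $\Lambda$. The conclusion holds if $M$ is negative definite or has rank at most one. If $M$ is not negative definite, it fails whenever the rank is at least three, and we give a necessary and sufficient condition in rank two.
\end{abstract}

\maketitle

\section*{Introduction}

The ample cone of a del Pezzo surface can be read off from the intersection form and the canonical class, because every class with the numerical properties of a line is the class of a line. For rational surfaces of large Picard number this is no longer so, and one looks for additional data which single out the ample cone. Suppose that $Y$ carries an anticanonical cycle $D=\sum_iD_i$, and let $\Lambda$ be the lattice orthogonal to the $D_i$. A natural candidate is then the set $R\subseteq\Lambda$ of roots, the classes which are represented by a smooth rational curve disjoint from $D$ on some deformation of $(Y,D)$. When $D$ has at most five components, Looijenga \cite{L} showed that an isometry preserving the positive cone, the $D_i$ and $R$ also preserves the ample cone of a generic deformation.

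The question for longer cycles arose from the Torelli theorem of Gross, Hacking and Keel. A preliminary version of that theorem was phrased in terms of $R$, and the final one is phrased in terms of the ample cone \cite[Remark 1.10]{GHK}. Friedman \cite{F1} showed that the two conditions agree if $D$ is not negative definite, or if $K_Y^2=-1$ and no $D_i$ can be blown down. His main theorem \cite[Theorem 3.10]{F1} says that they agree if some roots span a negative definite subspace of codimension one in $\Lambda\otimes\R$, and a variant \cite[Theorem 3.13]{F1} covers certain cases where $R$ spans $\Lambda\otimes\R$. He also gave two examples, with $\Lambda$ of rank two and $R=\emptyset$, where they disagree. Much has been learned since about the roots \cite{F2}, their role in deformations of cusps \cite{EF}, and the action of the monodromy group on the ample cone \cite{Li}. We know of no later improvement of these criteria, however.

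In this paper we find all negative definite pairs for which the two conditions on an isometry of $H^2(Y;\Z)$ agree (Theorem~\ref{main}). The answer depends on the orthogonal complement $M$ of $R$ in $\Lambda$. Both theorems of \cite{F1} concern cases where $M=0$ or $M$ is positive definite of rank one. We show that the conditions agree whenever $M$ has rank at most one, and whenever $M$ is negative definite, of any rank. For instance, it suffices that there be two roots with intersection number at least $3$. If $M$ is not negative definite and has rank at least three, then they never agree: the symmetries of the ample cone have infinite index among those of $R$. In the remaining case, of rank two, both outcomes occur, and we give a criterion. In particular, the index is always $1$, $2$ or $\infty$.

As in \cite{F1}, one can also consider isometries between two different pairs. The classification is then the same, except when $M$ is nondegenerate and isotropic of rank two. In that case we have only a sufficient condition for isometries between different pairs, and we show by example that the two questions have different answers.

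The paper is organized as follows. Section 1 collects the facts we need about roots and toric models. Section 2 uses the limit set of the Weyl group to produce nef classes which depend only on $R$, and lists the numerical exceptional curves orthogonal to a nef class in $\Lambda\otimes\R$. The classification is proved in Section 3, except for one step. This step, that the positive cone of $M$ is not entirely nef if $R$ is finite and $M$ has rank at least three, is carried out in Section 4 by a descent argument. Section 5 contains examples.

\medskip
\noindent\textbf{Notation and conventions.} The ground field is $\mathbb{C}$. A \textsl{pair} $(Y,D)$ is a smooth projective rational surface with a labeled, oriented cycle of rational curves $D=D_1+\dots+D_r\in|-K_Y|$; for $r=1$ this is an irreducible nodal curve. We use the same letter for a divisor, its class, and the pullback of this class to a blowup. The component of $\{x^2>0\}\subseteq H^2(Y;\R)$ containing the ample classes is $\C^+$. For a lattice $L$ we write $L_\R=L\otimes\R$. Root lattices are negative definite. Objects attached to a second pair $(Y',D')$ carry a prime. Results of \cite{F1} and \cite{GHK} are numbered as in the arXiv versions.

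\section{Preliminaries}

An \textsl{exceptional curve}, resp.\ a \textsl{$-2$-curve}, is a smooth rational curve of square $-1$, resp.\ $-2$, which is not a component of $D$. These and the $D_i$ are the only possible irreducible curves of negative square. A \textsl{numerical exceptional curve} is a class $\alpha\in H^2(Y;\Z)$ with $\alpha^2=\alpha\cdot K_Y=-1$. The pair is \textsl{generic} if it has no $-2$-curves. The cycle $D$ is \textsl{minimal} if no component is a smooth curve of square $-1$.

The lattice $\Lambda=\{D_1,\dots,D_r\}^\perp$ is even, and restriction of line bundles to $D$ defines the \textsl{period point} $\varphi_Y\colon\Lambda\to\mathbb{G}_m$. The generic ample cone $\A$ is the set of classes in $\C^+$ which are nef on a generic deformation. We write $r_\beta$ for the reflection in a class $\beta$ of square $-2$, and $W$ for the group generated by the $r_\beta$ with $\beta\in R$.

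\begin{definition}
An \textsl{isometry of pairs} is an isometry $f\colon H^2(Y;\Z)\to H^2(Y';\Z)$ which preserves the cones $\C^+$ and satisfies $f(D_i)=D_i'$ for all $i$, the two cycles having the same length. It is \textsl{admissible} if $f(\A)=\A'$, and it is an \textsl{$R$-isometry} if $f(R)=R'$. For $Y'=Y$, the admissible isometries form a group $\Gamma$ and the $R$-isometries form a group $\Gamma_R$.
\end{definition}

The following statements are taken from \cite[1.3, 2.3, 2.8--2.10, 2.14, 3.3, 3.5]{F1}.

\begin{theorem}\label{known}
\begin{enumerate}
\item[\rm(i)] Every homomorphism $\Lambda\to\mathbb{G}_m$ is the period point of a deformation of $(Y,D)$, and $\A$ and $R$ are invariant under deformation. On a generic pair, $\A$ is cut out of $\C^+$ by the $D_i$ and the exceptional curves, and every exceptional curve defines a face.
\item[\rm(ii)] A class $\beta\in\Lambda$ of square $-2$ is a root if and only if $r_\beta\in\Gamma$. If $\varphi_Y=1$, then $W$ is generated by the reflections in the $-2$-curves, every root is $W$-conjugate to a $-2$-curve, and the nef classes in $\C^+$ form a fundamental chamber for $W$ on $\A$.
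\item[\rm(iii)] If $D$ is not negative definite, or if $D$ is minimal and $K_Y^2=-1$, then every class of square $-2$ in $\Lambda$ is a root. \qed
\end{enumerate}
\end{theorem}

Thus $W\subseteq\Gamma\subseteq\Gamma_R$, and $\Gamma$ permutes the exceptional curves of a generic pair. Our questions depend only on deformation types, so \emph{all pairs are generic unless we say otherwise}.

A \textsl{corner blowup} is a sequence of blowups at nodes of the cycle, the new cycle being the reduced preimage of the old one. It does not change $\Lambda$, $R$, the nef classes in $\Lambda_\R$, or the property of being negative definite or semidefinite (cf.\ \cite[Lemma 3.2]{F1}). Every pair is a corner blowup of one whose cycle is minimal. If $\hat Y$ is obtained from $Y$ by contracting exceptional curves and by corner blowdowns, then $\hat Y$ is generic, and its roots and exceptional curves pull back to roots and exceptional curves of $Y$. The difference of two disjoint exceptional curves meeting the same $D_i$ is a root, as one sees by making the two blowups infinitely near.

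\begin{lemma}\label{RR}
\begin{enumerate}
\item[\rm(i)] If $\alpha$ is a numerical exceptional curve, then $\alpha$ or $K_Y-\alpha$ is effective. If $\alpha\cdot x>0$ for some nef class $x$, then $\alpha$ is effective.
\item[\rm(ii)] An isometry of pairs $f$ which sends every exceptional curve to an effective class is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Riemann--Roch and $K_Y\cdot x\le0$. In (ii), the hypothesis shows that $f^{-1}(\A')\subseteq\A$. If $E'$ is an exceptional curve and $h'$ is ample on $Y'$, then $f^{-1}(E')$ is positive on the nef class $f^{-1}(h')$, so it is effective by (i). This gives the opposite inclusion.
\end{proof}

\begin{lemma}\label{orbit}
Let $\E$ be a $W$-invariant set of pairwise disjoint exceptional curves. Then every root is either orthogonal to $\E$ or the difference of two members of $\E$ meeting the same component of $D$.
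\end{lemma}
\begin{proof}
Suppose that $E\in\E$ and $E\cdot\beta\ne0$. Then $r_\beta(E)-E=(E\cdot\beta)\beta$ has square $-2$, so $E\cdot\beta=\pm1$.
\end{proof}

We shall use two standard facts about arithmetic groups (\cite{BHC}, \cite{B}).

\begin{proposition}\label{arith}
Let $L$ be a lattice of signature $(1,n)$, with $n\ge2$, or with $n=1$ and $L$ anisotropic. Let $G$ be a subgroup of finite index in $O(L)$ preserving a component of the positive cone. Then $G$ has finite covolume in the associated hyperbolic space, so every isotropic ray in the boundary is a limit of any given orbit. If $n\ge2$, then $G$ acts irreducibly on $L_\R$. \qed
\end{proposition}

A pair $(Y_0,D^0)$ is \textsl{of type $I_k$} if $D^0$ has $k$ components and is orthogonal to each of them. The pairs which are negative semidefinite but not definite are the corner blowups of these.

\begin{lemma}\label{Ik}
Let $(Y_0,D^0)$ be of type $I_k$, with lattice $\Lambda_0$ and roots $R_0$, and let $\delta$ be the class of $D^0$. Then $\rk\Lambda_0=10-k$, and the following hold.
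\begin{enumerate}
\item[\rm(i)] If $R_0\neq\emptyset$, then $R_0$ is infinite, and its span contains $\delta$ and has corank at most one in $\Lambda_0$.
\item[\rm(ii)] If $R_0=\emptyset$ and $k\le8$, then $k=8$, and for each $j$ there is an effective numerical exceptional curve $\alpha_j$ which has degree $1$ on $D^0_j$ and degree $0$ on the other components.
\item[\rm(iii)] Let $k\le8$, and let $Y_1$ be the blowup of a smooth point of $D^0$, with exceptional curve $E$. Then $Y_1$ has a root which is not orthogonal to $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The components of $D^0$ span a lattice $A_{k-1}$ in $\delta^\perp/\Z\delta\cong E_8$, with orthogonal complement $\Lambda_0/\Z\delta$. For $k=1,\dots,7$, the vectors of square $-2$ in this complement form the systems $E_8$, $E_7$, $E_6$, $D_5$, $A_4$, $A_2+A_1$, $A_1$. For $k=8$ they form $A_1$ if $A_7$ is imprimitive, and there are none if it is primitive (see \cite{OS}). Together with Theorem~\ref{known}(iii), this gives (i).

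In (ii), the $D_i^0$ are therefore a basis of a primitive sublattice of $H^2(Y_0;\Z)$. So there is a class with the required degrees. Its square is odd, and becomes $-1$ after adding a suitable multiple of $\delta$. The resulting class is effective by Lemma~\ref{RR}(i), since $\delta$ is nef.

In (iii), all classes of square $-2$ in the lattice $\Lambda_1$ of $Y_1$ are roots, by Theorem~\ref{known}(iii). If $R_0=\emptyset$, take $\alpha_j-E$ for the appropriate $j$. Otherwise the roots of $Y_1$ form a nonempty $O(\Lambda_1)$-invariant set, so they span $(\Lambda_1)_\R$ by Proposition~\ref{arith}. Since $\Lambda_1\cap E^\perp=\Lambda_0\ne\Lambda_1$, the claim follows.
\end{proof}

We end this section by recalling toric models (cf.\ \cite{GHK}, \cite{GHK2}). A \textsl{toric model} of $(Y,D)$ is a contraction of disjoint exceptional curves $E_1,\dots,E_N$ onto a toric surface $\overline Y$, such that $D$ maps to the toric boundary. The components $D_v$ of $D$ are then indexed by the primitive vectors $v\in\Z^2$ of the fan. A corner blowup can add any primitive vector to the fan. If $E_j$ meets $D_{v_j}$, we call $v_1,\dots,v_N$ the \textsl{vectors of the model}. We write $v\wedge v'$ for the determinant.

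Given real numbers $l_v\ge0$ with $\sum l_vv=0$, there is a class on $\overline Y$ having degree $l_v$ on $D_v$ for all $v$. Its square is twice the area of the convex polygon with edge vectors $l_vv$. The coordinates $a_j=y\cdot E_j$ identify $\Lambda$ with $\{a\in\Z^N:\sum a_jv_j=0\}$. If the $v_j$ are in counterclockwise order, then
\begin{equation}\label{form}
y^2=\sum_{j<l}a_ja_l\,(v_j\wedge v_l)-\sum_ja_j^2 ,
\end{equation}
and for $a\geq 0$ the first sum is twice the area of the polygon with edges $a_jv_j$.

If $v$ and $-v$ are in the fan, then $Y$ has a ruling with sections $D_v$ and $D_{-v}$, whose fiber class we call $F_v$. On $\overline Y$, the components indexed by either of the two open half-planes bounded by $\R v$ support a fiber. If that half-plane contains no $v_j$, they also support a fiber on $Y$. Hence, \emph{if $D$ is negative definite, the vectors of the model do not lie in a closed half-plane}.

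Suppose that $v$ occurs $m$ times among the $v_j$ and that $-v$ does not occur. The \textsl{elementary transformation at $v$} replaces the corresponding $m$ curves $E_j$ by the other components $F_v-E_j$ of their fibers. The result is again a toric model. On the toric surface, $D_v^2$ decreases by $m$, $D_{-v}^2$ increases by $m$, and the other squares are unchanged. So the new fan is the image of the old one under
\begin{equation}\label{mut}
u\longmapsto u-m\,\min(v\wedge u,\,0)\,v .
\end{equation}
The new vectors are $-v$, taken $m$ times, and the images of the $v_j\neq v$.

\section{Roots and nef classes}

From now on $(Y,D)$ is negative definite, so that $\Lambda$ has signature $(1,\rk\Lambda-1)$. Put
$$M=\{x\in\Lambda: x\cdot\beta=0\text{ for all }\beta\in R\},\qquad\rho=\rk M,\qquad \C_M=\C^+\cap M_\R .$$
The lattice $M$ is either negative definite (possibly zero), or degenerate with radical of rank one, or of signature $(1,\rho-1)$. In the last case we call it \textsl{hyperbolic}.

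Let $\Lim$ be the cone over the limit set of $W$. It consists of the nonzero limits of sequences $t_nw_n(h)$, where $h\in\C^+$ is fixed, $w_n\in W$ and $t_n\to0^+$. As for any discrete group acting on hyperbolic space, $\Lim$ consists of isotropic vectors, is $W$-invariant and independent of $h$, and is nonempty if $W$ is infinite. An $R$-isometry conjugates $W$ to $W'$, so it takes $\Lim$ to $\Lim'$.

\begin{lemma}\label{limit}
Every class in $\Lim$ is nef and lies in the real span of $R$. Moreover:
\begin{enumerate}
\item[\rm(i)] $M$ is hyperbolic $\iff$ $R$ is finite $\iff$ $W$ is finite. In this case there is a nef class $x\in\C_M$ which is positive on all exceptional curves.
\item[\rm(ii)] If $M$ is degenerate, then its radical is generated by a nef class $\delta$.
\item[\rm(iii)] If $M$ is negative definite, then $\Lim$ contains at least two rays.
\end{enumerate}
\end{lemma}
\begin{proof}
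Take $h$ ample. Then $w_n(h)$ is nef, and $w_n(h)-h$ lies in the span of $R$. This proves the first statement.

(i) If $M$ is hyperbolic, then $R$ spans a negative definite lattice, so $R$ is finite. If $R$ is finite, then so is $W$, since it acts freely on the set of chambers. Suppose that $W$ is finite. By \cite[Proposition 1.5]{F1}, some nef and big class in $\Lambda$ is positive on all exceptional curves. The sum of its $W$-translates is the required $x$, and in particular $M$ is hyperbolic.

(ii) The only isotropic line in the span of $R$ is the radical of $M_\R$, and $\Lim\ne\emptyset$ by (i).

(iii) Again $\Lim\neq\emptyset$. If it were a single ray, every $r_\beta$ with $\beta\in R$ would fix it, and $M_\R$ would contain an isotropic vector.
\end{proof}

Let $x\in\Lambda_\R$ be a nonzero nef class, and let $\E_x$ be the set of exceptional curves orthogonal to $x$. By the Hodge index theorem, a class in $x^\perp$ of nonnegative square is a multiple of $x$, and hence is orthogonal to $K_Y$. Applying this to $E+E'$ shows that the members of $\E_x$ are pairwise disjoint. Contract them, and then make corner blowdowns until the cycle is minimal. Call the result $(Y_x,D^x)$. Let $e_1,\dots,e_l\in H^2(Y;\Z)$ be the pullbacks of the curves contracted at the successive steps. They are effective, and
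$$H^2(Y;\Z)=H^2(Y_x;\Z)\oplus\Z e_1\oplus\dots\oplus\Z e_l,\qquad K_Y=K_{Y_x}+\textstyle\sum_je_j .$$
The first part of the next lemma is a variant of \cite[Lemma 2.6]{F1}.

\begin{lemma}\label{perp}
\begin{enumerate}
\item[\rm(i)] If $x^2>0$, then the numerical exceptional curves orthogonal to $x$ are the $e_j$, together with $K_{Y_x}$ in case $K_{Y_x}^2=-1$.
\item[\rm(ii)] If $x$ is a primitive integral class with $x^2=0$, then $(Y_x,D^x)$ is of type $I_k$ for some $k$, and $x$ is the class of $D^x$. The numerical exceptional curves orthogonal to $x$ are the classes $e_j+cx$ with $c\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $K=K_{Y_x}$. No smooth rational curve of square $-1$ on $Y_x$ is orthogonal to $x$. Hence $K\cdot C\ge0$ for every irreducible curve $C$ orthogonal to $x$. Since $x$ is nef, the same holds for every effective divisor on $Y_x$ orthogonal to $x$.

(i) The space $x^\perp$ is negative definite. So a numerical exceptional curve $\alpha\in x^\perp$ other than the $e_j$ lies in $H^2(Y_x;\Z)$. It is not effective, because $K\cdot\alpha<0$. Thus $K-\alpha$ is effective, and $0\le K\cdot(K-\alpha)=K^2+1$. It follows that $K^2=-1$ and $(K-\alpha)^2=0$, so $\alpha=K$.

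(ii) By Riemann--Roch, $K+x$ is effective. So $K^2=K\cdot(K+x)\ge0$, and $K$ is a multiple of $x$. Then $K^2=0$, so $Y_x$ is not a minimal surface and $K$ is primitive. Hence $x=-K$. The orthogonal complement of $x$ in $H^2(Y_x;\Z)$ is even and negative semidefinite with radical $\Z x$, which gives the last assertion.
\end{proof}

\section{Isometries preserving the roots}

\begin{definition}
We say that \textsl{the roots of $(Y,D)$ determine the ample cone} if every $R$-isometry from $(Y,D)$ to any pair $(Y',D')$ is admissible. This implies that $\Gamma_R=\Gamma$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $(Y,D)$ be a negative definite pair, let $M$ be the orthogonal complement of $R$ in $\Lambda$, and let $\rho=\rk M$.
\begin{enumerate}
\item[\rm(i)] If $M$ is negative definite, or if $\rho\le1$, then the roots determine the ample cone.
\item[\rm(ii)] If $M$ is not negative definite and $\rho\ge3$, then $[\Gamma_R:\Gamma]=\infty$.
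\item[\rm(iii)] If $M$ is not negative definite and $\rho=2$, there are three cases.
\begin{enumerate}
\item[\rm(a)] $M$ is degenerate. If the exceptional curves orthogonal to its radical all meet the same component of $D$, then the roots determine the ample cone. Otherwise $[\Gamma_R:\Gamma]=\infty$.
\item[\rm(b)] $M$ is hyperbolic and anisotropic. If no numerical exceptional curve takes both positive and negative values on $\C_M$, then the roots determine the ample cone. Otherwise $[\Gamma_R:\Gamma]=\infty$.
\item[\rm(c)] $M$ is hyperbolic and isotropic. Then $\Gamma=W$. The index $[\Gamma_R:\Gamma]$ is $2$ if some element of $\Gamma_R$ exchanges the two isotropic lines of $M$, and is $1$ otherwise.
\end{enumerate}
\end{enumerate}
\end{theorem}

We take the three types of $M$ in turn. In the negative definite case, the limit set provides a nef and big class in $\Lambda_\R$ whose image is nef. This alone does not make an isometry admissible: in \cite[Example 4.4]{F1}, an inadmissible reflection fixes such a class. Most of the next proof is spent excluding this behavior.

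\begin{proposition}\label{negdef}
If $M$ is negative definite, then the roots determine the ample cone.
\end{proposition}
\begin{proof}
Let $f$ be an $R$-isometry. Choose elements of $\Lim$ which form a basis of its span, and let $x$ be their sum. By Lemma~\ref{limit}, $x\in\Lambda_\R$, $x^2>0$, and both $x$ and $x'=f(x)$ are nef. An exceptional curve is orthogonal to $x$ if and only if it is orthogonal to $\Lim$. So $\E_x$ is $W$-invariant.

Suppose that $f$ is not admissible. By Lemma~\ref{RR}, there is an exceptional curve $E$ such that $f(E)$ is not effective, and $E\in\E_x$. By Lemma~\ref{perp}(i), $f(E)$ is the canonical class of $Y'_{x'}$. Thus $K_{Y'}$ is the sum of all numerical exceptional curves orthogonal to $x'$. Applying $f^{-1}$, the same is true of $K_Y$ and $x$. Since $K_{Y_x}\ne0$, Lemma~\ref{perp}(i) now gives $K_{Y_x}^2=-1$.

We claim that the component $D_j$ which meets $E$ is not contracted in $Y_x$. The class $K_{Y_x}$ is nonnegative on all $D_i$, and $e_a\cdot D_i<0$ exactly when $D_i$ is contracted at step $a$. So $D_i$ is contracted if and only if some numerical exceptional curve orthogonal to $x$ is negative on it. Hence $D_i$ is contracted in $Y_x$ if and only if $D_i'$ is contracted in $Y'_{x'}$. But the canonical class $f(E)$ of $Y'_{x'}$ has degree $1$ on $D_j'$, so $D_j'$ is not contracted. This proves the claim.

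Let $k$ be the length of $D^x$. The degrees of $K_{Y_x}$ on the components are nonnegative and have sum $1$, so the components of degree $0$ form a chain of type $A_{k-1}$. The lattice $\Lambda_x=\Lambda\cap\E_x^\perp$ of $Y_x$ is the orthogonal complement of this $A_{k-1}$ in $K_{Y_x}^\perp\cong U\oplus E_8$, where $U$ is the hyperbolic plane. It has rank $11-k$. If $k\le9$, it is isotropic by Witt's theorem, because $A_{k-1}$ embeds in $E_8$.

Now $W$ preserves $\Lambda_x$, and being infinite it fixes no vector of $\C^+$. This excludes $k=10$. It also excludes $k=9$, since $W$ would then fix the sum of the two primitive isotropic vectors of $\Lambda_x$ in $\overline{\C^+}$. Thus $k\le8$.

Choose a primitive isotropic vector $\delta\in\Lambda_x\cap\overline{\C^+}$. For an exceptional curve $C$ on $Y_x$, the class $C+D^x$ is effective and has square $0$, so $\delta\cdot C=\delta\cdot(C+D^x)\ge0$. Hence $\delta$ is nef. Since $K_{Y_x}^2=-1$ and $D^x$ is minimal, Lemma~\ref{perp}(ii) shows that contracting one exceptional curve on $Y_x$ gives a pair $(Y_0,D^0)$ of type $I_k$. By the claim, $E$ maps to a smooth point of $D^0$. As $Y$ is generic, $E$ is the whole preimage of this point. So $Y$ dominates the blowup $Y_1$ of $Y_0$ at this point, and the other members of $\E_x$ are contracted in $Y_1$. By Lemma~\ref{Ik}(iii), there is a root which is not orthogonal to $E$ but is orthogonal to the rest of $\E_x$. This contradicts Lemma~\ref{orbit}.
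\end{proof}

\begin{proposition}\label{degenerate}
Suppose that $M$ is degenerate, and let $\delta$ be the nef generator of its radical. Let $s$ be the number of components of $D$ which meet a member of $\E_\delta$. Then $s\geq 1$, and $\rho$ is $s$ or $s+1$. If $s=1$, the roots determine the ample cone. If $s\ge2$, then $[\Gamma_R:\Gamma]=\infty$.
\end{proposition}
\begin{proof}
Write $\E_\delta=\{E_1,\dots,E_m\}$. The pair $Y_\delta$ is of type $I_k$, so $m\ge1$. Its lattice is $\Lambda_0=\Lambda\cap\E_\delta^\perp$. Both cycles have linearly independent components, so $\rk\Lambda=\rk\Lambda_0+m$.

The group $W$ fixes $\delta$ and hence preserves $\E_\delta$. By Lemma~\ref{orbit} and Theorem~\ref{known}(iii), $R$ consists of the roots $R_0$ of $Y_\delta$ and the differences $E_a-E_b$ of curves meeting the same component. These differences span a lattice of rank $m-s$, orthogonal to $\Lambda_0$. Since $R$ is infinite, $R_0\ne\emptyset$. By Lemma~\ref{Ik}(i), the span of $R_0$ contains $\delta$ and has corank $\epsilon\in\{0,1\}$ in $\Lambda_0$. Therefore
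$$\rho=s+\epsilon,\qquad\rk(M\cap\Lambda_0)=1+\epsilon .$$

Suppose that $s\ge2$. Then there are $\mu\in M$ and $E\in\E_\delta$ with $\mu\cdot E\ne0$. The Eichler transformation
$$T(y)=y+(y\cdot\delta)\mu-(y\cdot\mu)\delta-\tfrac12\mu^2(y\cdot\delta)\delta$$
is an integral isometry fixing $\delta$, the $D_i$ and every root. So $T\in\Gamma_R$. For $n\neq0$, the class $T^n(E)=E-n(E\cdot\mu)\delta$ differs from $E$ and has product $-1$ with $E$, so it is not an exceptional curve. Thus no nonzero power of $T$ lies in $\Gamma$.

Suppose that $s=1$, and let $f$ be an $R$-isometry. Then $f(\delta)=\delta'$. By Lemma~\ref{perp}(ii), the classes $E_a+c\delta$ are exactly the numerical exceptional curves which are orthogonal to $\delta$ and nonnegative on all $D_i$. The same holds on $Y'$. So we can write $\E_{\delta'}=\{E_1',\dots,E_m'\}$ with $f(E_a)=E_a'+c_a\delta'$. Since $f(E_a-E_b)$ is a root, Lemma~\ref{orbit} shows that all $c_a$ equal the same integer $c$.

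Pulling back the cycle of $Y_\delta$ gives $\delta=\sum n_iD_i+n\sum E_a$, with positive integers $n_i$ and $n$. Applying $f$, we get
$$(1-nmc)\,\delta'=\sum n_iD_i'+n\sum E_a' .$$
The right side is effective and nonzero, so $c\le0$. The same argument for $f^{-1}$ gives $c\ge0$. Thus every $f(E_a)$ is effective. Any other exceptional curve $E$ satisfies $f(E)\cdot\delta'>0$. So $f$ is admissible by Lemma~\ref{RR}.
\end{proof}

\begin{proposition}\label{hyperbolic}
If $M$ is hyperbolic, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] No numerical exceptional curve takes both positive and negative values on $\C_M$.
\item[\rm(ii)] Every class in $\C_M$ is nef.
\end{enumerate}
If they hold, then the roots determine the ample cone. If they fail, then either $M$ is isotropic of rank two or $[\Gamma_R:\Gamma]=\infty$.
\end{proposition}
\begin{proof}
Let $x$ be as in Lemma~\ref{limit}(i). Every exceptional curve is positive on $x$, so (i) implies (ii). The converse follows from Lemma~\ref{RR}(i), because $K_Y$ is orthogonal to $M$.

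If (i) holds and $f$ is an $R$-isometry, then (i) holds for $Y'$. So $f(x)$ is nef, and $f$ is admissible by Lemma~\ref{RR}.

Condition (i) is automatic if $\rho=1$. Suppose then that $\rho\ge3$, or that $\rho=2$ and $M$ is anisotropic. Let $G$ be the group of isometries of $M$ which preserve $\C_M$ and act trivially on $M^\vee/M$. Extending by the identity on $M^\perp\subseteq H^2(Y;\Z)$ embeds $G$ in $\Gamma_R$. If $[\Gamma_R:\Gamma]$ is finite, apply Proposition~\ref{arith} to the orbit of $x$ under $G\cap\Gamma$. It shows that every class in the boundary of $\C_M$ is nef, so (ii) holds.
\end{proof}

For $\rho=1$ this recovers the case of \cite[Theorem 3.10]{F1} where $R$ is finite. The next proof rests on the known description of $\Gamma/W$ by automorphisms of the pair with trivial period point (\cite{GHK}; see also \cite{HK}).

\begin{proposition}\label{split}
Suppose that $M$ is hyperbolic and isotropic of rank two. Then $\Gamma=W$, and this group is the kernel of the action of $\Gamma_R$ on the set of the two isotropic lines of $M$.
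\end{proposition}
\begin{proof}
An element of the kernel fixes the primitive isotropic vectors, so it acts trivially on $M$. It then fixes the class $x$ of Lemma~\ref{limit}(i), so it lies in $\Gamma$ by Lemma~\ref{RR}. The stabilizer of $x$ is finite, so $\Gamma_R$ is finite. As $W$ lies in the kernel, it remains to prove that $\Gamma\subseteq W$.

For this we deform to the pair with $\varphi_Y=1$, which need not be generic. By Theorem~\ref{known}(ii), it suffices to show that an element $\gamma\in\Gamma$ preserving the nef cone of this pair is trivial. By the Torelli theorem \cite[Theorem 1.8]{GHK}, $\gamma=\phi^*$ for an automorphism $\phi$ of $(Y,D)$ with $\phi|D\in\Aut^0D$. For every line bundle $L$, the class $\gamma(L)-L$ lies in $\Lambda$, and so $\phi^*(L|D)\cong L|D$.

By \cite[Proposition 2.6]{GHK}, restriction to $D$ identifies the automorphisms of $(Y,D)$ acting trivially on $H^2(Y;\Z)$ with the elements of $\Aut^0D$ which fix all the classes $L|D$. So we can choose $\phi$ to be the identity on $D$, and then $\phi$ has finite order because $\gamma$ does. An automorphism of finite order which acts trivially on the tangent space at a node of $D$ is the identity. Hence $\gamma=1$.
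\end{proof}

The last ingredient is proved in the next section.

\begin{theorem}\label{notround}
If $M$ is hyperbolic and $\rho\ge3$, then some class in $\C_M$ is not nef.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
If $M$ is negative definite, apply Proposition~\ref{negdef}. If $M$ is degenerate, apply Proposition~\ref{degenerate}, noting that $\rho=1$ forces $s=1$ and that $\rho\ge3$ forces $s\ge2$. If $M$ is hyperbolic, Proposition~\ref{hyperbolic} gives the case $\rho=1$ and case (iii)(b), and together with Theorem~\ref{notround} it gives the case $\rho\ge3$. Case (iii)(c) is Proposition~\ref{split}.
\end{proof}

The theorem measures the failure of the Torelli theorem when it is phrased in terms of roots.

\begin{corollary}
Suppose that $\varphi_Y$ is injective. Consider the pairs deformation equivalent to $(Y,D)$ which are related to it by an $R$-isometry preserving the period points. They form exactly $[\Gamma_R:\Gamma]$ isomorphism classes, and this number is $1$, $2$ or $\infty$.
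\end{corollary}
\begin{proof}
Under parallel transport, these are the pairs with period point $\varphi_Y\circ\gamma$ for some $\gamma\in\Gamma_R$. All such period points occur, they are distinct for distinct $\gamma$, and the pairs are generic. By \cite[Theorem 1.8]{GHK}, two of the pairs are isomorphic if and only if their period points differ by an element of $\Gamma$.
\end{proof}

\section{Pairs with finitely many roots}

Throughout this section $W$ is finite and $\rho\ge3$. Theorem~\ref{notround} is unaffected by corner blowups and blowdowns, which we make freely. A \textsl{block} is a $W$-orbit of pairwise disjoint exceptional curves.

\begin{lemma}\label{block}
If $D$ is minimal, then $Y$ contains a block.
\end{lemma}
\begin{proof}
The space $V=H^2(Y;\R)^W$ has dimension $r+\rho\ge4$, and it contains $K_Y$ and ample classes. For ample $h\in V$, let $t(h)$ be the largest $t$ such that $h+tK_Y$ is nef. By the cone theorem \cite[Theorem 1.24]{KM}, $t(h)$ is locally the minimum of finitely many linear functions $(h\cdot C)/(-K_Y\cdot C)$, where the $C$ are irreducible curves with $K_Y\cdot C<0$. So, for one such $C$, the classes $L=h+t(h)K_Y$ fill an open subset of the hyperplane $V\cap C^\perp$.

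This hyperplane is not totally isotropic, so we can choose $L$ in it with $L^2>0$. Then $C^2<0$, and $C$ is an exceptional curve because $D$ is minimal. Its $W$-translates are orthogonal to $L$, so they are disjoint by the Hodge index theorem.
\end{proof}

The next lemma is close to Mandel's classification of pairs which are not negative semidefinite \cite{M}. In his terminology, it produces an acyclic seed.

\begin{lemma}\label{acyclic}
Let $(\hat Y,\hat D)$ be a pair which is not negative semidefinite, and suppose that the orthogonal complement $\hat M$ of the roots in $\hat\Lambda$ has rank at least two. Then some corner blowup of $\hat Y$ has a toric model whose vectors lie in an open half-plane, and at least four of these vectors are distinct.
\end{lemma}
\begin{proof}
The conclusion persists under corner blowups, so we may assume that $\hat D$ is minimal. The lattice $\hat\Lambda$ is negative definite, of rank $N\ge2$. If $\hat D$ were irreducible, $\hat Y$ would be a del Pezzo surface, the blowup of $\Pee^2$ at $N$ points. The differences of the exceptional curves would then give $\rk\hat M\le1$. So $\hat D$ is reducible, and some component $F$ has $F^2\ge0$. After corner blowups we have $F^2=0$, and $F$ is a fiber of a ruling. A singular fiber which contains no component of $\hat D$ consists of two exceptional curves.

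If $\hat D$ had only one other component, there would be $N$ singular fibers, and all their components would meet it. Again we would get $\rk\hat M\le1$. So, after a further corner blowup, $\hat D$ consists of $F$, two sections, and a nonempty chain contained in a single fiber. The remaining components of that fiber are disjoint exceptional curves meeting the chain. Contract these, and in every other singular fiber contract the component meeting the first section.

The resulting pair has second Betti number two less than the length of its cycle, so it is toric \cite[Lemmas 1.2 and 2.7]{F2}. The vectors of this model lie in a closed half-plane bounded by the rays of the two sections, and they avoid one of these rays. So they lie in an open half-plane. Finally, the coordinates $a_j$ of a class in $\hat M$ depend only on $v_j$. If there are $\ell$ distinct vectors, this gives $2\le\rk\hat M\le\max(\ell-2,0)$.
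\end{proof}

\begin{proof}[Proof of Theorem~\ref{notround}]
Suppose that every class in $\C_M$ is nef. Write $\bar z$ for the orthogonal projection of a class $z$ to $\Lambda_\R$. If $z$ is effective and $W$-invariant, then $\bar z$ lies in $M_\R$ and is nonnegative on $\C_M$. Hence
\begin{equation}\label{pos}
\bar z^2\ge0 .
\end{equation}
Let $q(\xi)=-(\sum\xi_aD_a)^2$, a positive definite form on $\R^r$. Let
$$g_i=\max_{\xi\neq0}\ \xi_i^2/q(\xi),$$
which is the $i$th diagonal entry of the inverse of its matrix. If $z$ has degree $m$ on $D_i$ and degree $0$ on the other components, then $\bar z^2=z^2+m^2g_i$.

The $m$ members of a block $\E$ all meet one component $D_i$. If $z$ is their sum, put
$$\nu(\E)=\bar z^2/m=mg_i-1 .$$
This number is unchanged by corner blowups, and it is nonnegative by \eqref{pos}. Its denominator is bounded, because $m\le|W|$ and $\bar z\in\Lambda^\vee$. By Lemma~\ref{block}, we can therefore choose $\E$ with $\nu(\E)$ minimal among all blocks on all pairs related to $Y$ by corner blowups and blowdowns. We may assume that $\E$ lies on $Y$.

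Let $(\hat Y,\hat D)$ be the contraction of $\E$. Then
$$-\Big(\sum\xi_a\hat D_a\Big)^2=q(\xi)-m\xi_i^2,$$
so $\hat D$ is not negative definite. By Lemma~\ref{orbit} and Theorem~\ref{known}(iii), $R$ consists of the roots $\hat R$ of $\hat Y$ and the differences of members of $\E$. The members of $\E$ all define the same linear form on $M$, so $\hat M=M\cap\E^\perp$ has rank at least two.

\medskip
\noindent\emph{Case 1: $\nu(\E)=0$.} Here $\hat D$ is negative semidefinite, so $\hat Y$ is a corner blowup of a pair $Y_0$ of type $I_k$. Since $\hat R$ is finite and $\rk\hat\Lambda\ge2$, Lemma~\ref{Ik} gives $\hat R=\emptyset$ and $k=8$. The classes $\alpha_j$ of that lemma are effective and $W$-invariant. So, by \eqref{pos}, $g_j\ge1$ for every component $D_j$ which is not contracted in $Y_0$.

If $D_i$ is not contracted, then $mg_i=1$ forces $m=1$, and hence $R=\emptyset$. This contradicts Lemma~\ref{Ik}(iii). So $D_i$ lies over a node of $D^0$.

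Write the pullback of $D^0$ as $\sum n_a\hat D_a$. Then $n_i\ge2$, and $n_j=1$ if $D_j$ is not contracted. Since this divisor is orthogonal to every $\hat D_a$, the substitution $\xi_a=n_at_a$ gives
$$q(\xi)=mn_i^2t_i^2+\sum_an_an_{a+1}(t_a-t_{a+1})^2 .$$
Consider the chain through $D_i$ which joins the two neighboring uncontracted components. Along it, the numbers $1/(n_an_{a+1})$ have sum $1$. This follows by induction on the number of blowups from $\frac1{ab}=\frac1{a(a+b)}+\frac1{(a+b)b}$. So for one end $D_j$ of the chain, the part of the sum between $D_i$ and $D_j$ is at most $\frac12$. Write $t_j$ as $t_i$ plus the successive differences and apply the Cauchy--Schwarz inequality. We get
$$\xi_j^2=t_j^2\le\Big(\frac1{mn_i^2}+\frac12\Big)q(\xi)\le\frac34\,q(\xi),$$
which contradicts $g_j\ge1$.

\medskip
\noindent\emph{Case 2: $\nu(\E)>0$.} We shall find a block with a smaller value of $\nu$.

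\smallskip
\noindent\emph{Step 1: choice of a toric model.} The cycle $\hat D$ is not negative semidefinite. By Lemma~\ref{acyclic}, we may assume that $\hat Y$ has a toric model with distinct vectors $v_1,\dots,v_\ell$, of multiplicities $m_1,\dots,m_\ell$, where $\ell\ge4$ and $v_a\wedge v_b>0$ for $a<b$. Let $-w_1$ be the vector of $D_i$. Contracting $\E$ as well gives a toric model of $Y$ with vectors $v_1,\dots,v_\ell,-w_1$. These do not lie in a closed half-plane, so $w_1$ is interior to the cone spanned by $v_1$ and $v_\ell$.

By \eqref{mut}, the elementary transformation at $v_1$ gives a model of the same kind, with vectors $v_2,\dots,v_\ell,-v_1$ and $-w_2$, where $w_2=w_1-m_1(v_1\wedge w_1)v_1$. This operation on models is invertible: its inverse is the elementary transformation at the last vector, followed by a linear change of coordinates. Iterating in both directions, with corner blowups as needed, we obtain for each $a\in\Z$ a model with vectors $v_a,\dots,v_{a+\ell-1},-w_a$. Here $v_{a+\ell}=-v_a$ and $m_{a+\ell}=m_a$. Putting $u_a=\sqrt{m_a}\,v_a$, we have
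$$w_{a+1}=w_a-c_au_a,\qquad c_a=u_a\wedge w_a>0,\qquad u_a\wedge u_{a+1}\ge1 .$$
Each $c_a^2$ is an integer, so the sequence $(c_a)$ attains its minimum. Shift the indices so that the minimum is $c_2$, and from now on use the model with vectors $v_1,\dots,v_\ell,-w_1$. We may assume that $-v_\ell$ is in its fan. Let $\E_a$ be the set of the $m_a$ contracted curves with vector $v_a$.

\smallskip
\noindent\emph{Step 2: a class of nonnegative square.} The polygonal path $w_1w_2w_3w_4$ turns counterclockwise around the origin, because $w_a\wedge w_{a+1}=c_a^2>0$. We have $u_2\wedge w_2=u_2\wedge w_3=c_2>0$, whereas
$$u_2\wedge w_1=c_2-c_1(u_1\wedge u_2)\le0,\qquad u_2\wedge w_4=c_2-c_3(u_2\wedge u_3)\le0 .$$
So the path sweeps out an angle of at least $\pi$. Stop it when it first reaches a point $-tw_1$ with $t>0$. This gives numbers $b_a$ with $0\le b_a\le c_a$ and
$$b_1u_1+b_2u_2+b_3u_3+(1+t)(-w_1)=0 .$$
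The convex polygon with these edge vectors is congruent to the region bounded by the stopped path and the segment from $-tw_1$ to $w_1$. Cutting this region into triangles at the origin shows that twice its area is $\sum b_ac_a$.

Let $L$ be the corresponding toric class. It has degree $b_a\sqrt{m_a}$ on $D_{v_a}$ for $a\le3$, degree $1+t$ on $D_i$, and degree $0$ on the other components. On $\hat Y$, put
$$y=L-\sum_{a=1}^3\frac{b_a}{\sqrt{m_a}}\sum_{E\in\E_a}E .$$
Then $y\ne0$ and $y^2=\sum b_a(c_a-b_a)\ge0$. Moreover $y$ is orthogonal to every component of $\hat D$ except $\hat D_i$. Because $\ell\ge4$, it is also orthogonal to $\E_\ell$.

\smallskip
\noindent\emph{Step 3: descent.} Put $\E'=\E_\ell$, $m'=m_\ell$ and $D_j=D_{v_\ell}$. If $\xi_i=0$, then the class $\sum\xi_a\hat D_a+\xi_j\sum_{E\in\E'}E$ is orthogonal to $y$ and has square $m'\xi_j^2-q(\xi)$. By the Hodge index theorem,
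\begin{equation}\label{first}
q(\xi)\ge m'\xi_j^2\quad\text{whenever }\xi_i=0 .
\end{equation}
On $\hat Y$, the ruling with sections $\hat D_{v_\ell}$ and $\hat D_{-v_\ell}$ has a fiber $F$ supported on $\hat D$. For $n\gg0$, the divisor $\hat D_{-v_\ell}+nF$ has positive square and does not contain $\hat D_j$. Hence
\begin{equation}\label{second}
q(\xi)<m\xi_i^2\quad\text{for some $\xi$ with }\xi_j=0 .
\end{equation}
Minimizing $q$ over the variables other than $\xi_i$ and $\xi_j$ gives a positive definite form $A\xi_i^2+2B\xi_i\xi_j+C\xi_j^2$. By \eqref{first} and \eqref{second}, $C\ge m'$ and $A<m$. Therefore
$$m'g_j=\frac{m'A}{AC-B^2}<\frac{mC}{AC-B^2}=mg_i .$$

Finally, $\E'$ is a block. Indeed, it is the set of all exceptional curves on $Y$ which are orthogonal to $F$ and meet the section $D_j$. The class $F$ is orthogonal to $\hat R$ and to $\E$, so it is fixed by $W$. Thus $W$ preserves $\E'$, and it acts transitively because differences of members of $\E'$ are roots. We have shown that $\nu(\E')<\nu(\E)$, contrary to the choice of $\E$.
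\end{proof}

\section{Some examples}

In the first two examples we compute $R$ as follows. Given distinct primitive vectors $v_j$, take a smooth projective toric surface whose fan contains them, and blow up the point $-1$ on each $D_{v_j}$. The resulting pair, which need not be generic, has trivial period point \cite[Lemma 2.8]{GHK}. By Theorem~\ref{known}(ii), its $-2$-curves have the same span as $R$.

If both $v$ and $-v$ occur among the $v_j$, then the two points lie on one fiber of the ruling $F_v$. Its proper transform is a $-2$-curve $\beta_v=F_v-E_v-E_{-v}$, and $\beta_v\cdot\beta_{v'}=|v\wedge v'|$ for $v'\neq\pm v$. Any other $-2$-curve is nonnegative on all $E_j$ and all $\beta_v$. So there is no other $-2$-curve if every $y\in\Lambda_\R$ which is nonnegative on these curves has $y^2\ge0$.

\begin{example}
Let $J_+$ and $J_-$ be finite sets of integers, and take the $N=|J_+|+|J_-|$ vectors $\pm(1,kj)$ with $j\in J_\pm$. Assume that they do not lie in a closed half-plane, and let $t=|J_+\cap J_-|$. We claim that, for $k\gg0$, $D$ is negative definite and the $t$ curves $\beta_v$ are the only $-2$-curves.

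The polytope of those $y\in\Lambda_\R$ with $a_j\ge0$ and $\sum a_j=1$ does not depend on $k$. On it, $y^2=kS-\sum a_j^2$, where $S\ge0$ is twice the area of the polygon for $k=1$. The function $S$ vanishes only at the $t$ points with $a_v=a_{-v}=\frac12$. If $y\cdot\beta_v\ge0$, then the trapezoid spanned by the two edges parallel to $v$ gives
$$kS\ge(a_v+a_{-v})(y\cdot F_v)\ge(a_v+a_{-v})^2 .$$
This exceeds $\sum a_j^2$ in a neighborhood of the point in question which is independent of $k$. Outside these neighborhoods, $y^2>0$ for $k\gg0$. The claim follows, and $\rho=N-2-t$.

If $t\ge2$, then $M$ is negative definite, and its rank can be arbitrarily large. The roots determine the ample cone, although Theorems 3.10 and 3.13 of \cite{F1} do not apply once $\rho\ge1$. If $t\le1$, then $R$ is finite, and $[\Gamma_R:\Gamma]=\infty$ as soon as $N\ge t+5$.
\end{example}

\begin{example}
Infinitely many roots need not determine the ample cone. Take the vectors $(1,0)$, $(1,2)$, $(-1,0)$, $(-1,-2)$, with coordinates $a_1,\dots,a_4$, together with $s\ge1$ distinct vectors $(p_j,1)$, $p_j\ge4$, with coordinates $b_j$. There are two curves $\beta_1,\beta_2$ of the form $\beta_v$, and $\delta=\beta_1+\beta_2$ is isotropic. The first four vectors alone therefore give a negative semidefinite cycle, so $D$ is negative definite.

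Let $y\in\Lambda_\R$ be nonnegative on all $E_j$ and on $\beta_1,\beta_2$. Put
$$A=a_3-a_1=\sum(p_j-\tfrac12)b_j,\qquad B=a_4-a_2=\tfrac12\sum b_j .$$
Then $a_3\ge A\ge7B\ge0$, and the conditions $y\cdot\beta_1\geq 0$ and $y\cdot\beta_2\ge0$ say that $-B\le2(a_3-a_4)\le A$. The polygon is a parallelogram with one corner cut off, and twice its area is at least $4a_3a_4-2AB$. Hence
\begin{align*}
y^2&\ge-2(a_3-a_4)^2+2a_3A+2a_4B-(A+B)^2-4B^2\\
&\ge\tfrac32A^2-(A+B)^2-4B^2\ge0 .
\end{align*}
So $R$ is the affine root system generated by $\beta_1$ and $\beta_2$, and $M$ is degenerate of rank $s$. The last $s$ exceptional curves are orthogonal to $\delta$ and meet different components. Thus the roots determine the ample cone if $s=1$, and $[\Gamma_R:\Gamma]=\infty$ if $s\ge2$.
\end{example}

\begin{example}
Examples 4.3 and 4.4 of \cite{F1} fall under case (iii)(b) of Theorem~\ref{main}, with infinite index. The other alternative also occurs. Take the vectors
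$$v_1=(1,0),\quad v_2=(0,1),\quad v_3=(-5,3),\quad v_4=(3,-5).$$
Their determinants define a quiver which is periodic under mutation, of the kind studied by Fordy and Marsh \cite{FM}. We can use $(a_3,a_4)$ as coordinates on $\Lambda$, and \eqref{form} becomes
$$y^2=10\,(11a_3a_4-5a_3^2-5a_4^2).$$
So $D$ is negative definite, $R=\emptyset$, and $M=\Lambda$ is anisotropic.

The elementary transformations at $v_1$ and then at $v_3$ give a model with vectors $(8,-5)$, $(5,-3)$, $(-25,16)$, $(-1,0)$. These are the images of $v_1,\dots,v_4$ under an element of $SL_2(\Z)$, and the coordinates of $y$ in the new model are $(5a_4-3a_3,\,8a_4-5a_3)$. Pairs with the same vectors are deformation equivalent after corner blowups. So the set of nef classes in $\Lambda_\R$ is invariant under this substitution, which is an isometry of trace $5$. It follows that both isotropic rays are nef, and hence so is all of $\C_M$. By Proposition~\ref{hyperbolic}, every isometry of pairs with source $(Y,D)$ is admissible, although there are no roots.
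\end{example}

\begin{example}
The index $2$ occurs. For the vectors $(2,-1)$, $(-1,2)$, $(-1,-1)$, $(22,-17)$, we have $y^2=3a_1a_2+39a_3a_4-\sum a_j^2$ on $\Lambda$. A basis of $\Lambda$ is given by $\delta=(1,1,1,0)$ and $\beta=(-3,10,6,1)$, with $\delta^2=0$, $\delta\cdot\beta=17$ and $\beta^2=-2$. The only classes of square $-2$ are $\pm\beta$. The class $r_\beta(E_4)=E_4+\beta$ has product $-3$ with $E_1$, so it is not an exceptional curve. Hence $R=\emptyset$, $\Gamma=1$ and $\Gamma_R=\{1,r_\beta\}$.
\end{example}

\begin{example}
In case (iii)(c), the roots determine the ample cone if the conditions of Proposition~\ref{hyperbolic} hold. We show that the equality $\Gamma_R=\Gamma$ is not sufficient.

Let $Y_0$ be of type $I_9$, with an exceptional curve $\sigma$ meeting $D_0^0$ (cf.\ \cite[Remark 3.6]{F1}), and let $\delta$ be the class of $D^0$. Blow up $D_0^0\cap D_1^0$. Then blow up the node where the new component meets $D_0^0$, and finally a smooth point of the newest component, with exceptional curve $E$. Call the result $Y$. Define $Y'$ in the same way, but using the node on $D_1^0$ at the second step. If the two cycles are labeled in opposite directions, both have self-intersections
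$$(-4,-2,-2,-3,-2,-2,-2,-2,-2,-2,-2),$$
and $E$ and $E'$ meet the second component.

Let $T$ be the lattice spanned by the components; its discriminant has absolute value $81$. The curve $\sigma$ meets the first component on $Y$, and $\sigma'$ meets the fourth component on $Y'$. Computing cofactors gives $g_1=35/81$ and $g_4=59/81$. So each of $\sigma$ and $\sigma'$ generates $T^\vee/T$. Thus $T$ is primitive in both surfaces, and $T^\vee/T\cong\Z/81$ is identified with both $\Lambda^\vee/\Lambda$ and $\Lambda'^\vee/\Lambda'$.

Since $\delta\cdot\sigma=1$, the lattice $\Lambda$ has a basis $\delta,y$ with $y\cdot\sigma=0$ and $\delta\cdot y=9$. Then $y^2=-81\bar\sigma^2=46$. Likewise $\Lambda'$ has a basis $\delta',y'$ with $y'\cdot\sigma'=0$, $\delta'\cdot y'=9$ and $y'^2=22$. The formulas
$$\phi(\delta)=9y'-11\delta',\qquad\phi(y)=23y'-28\delta'$$
define an isometry $\Lambda\to\Lambda'$ preserving the positive cones. It induces an isometry of the discriminant form on $\Z/81$, which must be $\pm1$. The class $\bar E=\delta/3$ has order $3$ modulo $\Lambda$, and $\phi(\bar E)-\bar E'=3y'-4\delta'\in\Lambda'$. So the sign is $+1$, and $\mathrm{id}_T\oplus\phi$ extends to an isometry of pairs $f$.

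The form $(ay+b\delta)^2=2a(23a+9b)$ does not represent $-2$. So $R$ and $R'$ are empty, and $f$ is an $R$-isometry. It is not admissible, because $\delta$ is nef and $f(\delta)\cdot\sigma'=-11$.

On the other hand, a nontrivial element of $\Gamma_R$ would be the reflection of the unimodular lattice $H^2(Y;\Z)$ in a primitive vector of $\Lambda$, and such a vector would have square $-2$. Hence $\Gamma_R=\Gamma=1$. It follows that $f$ is the only isometry of pairs from $Y$ to $Y'$. In particular, $(Y,D)$ and $(Y',D')$ are not deformation equivalent, although their lattices, boundary classes, positive cones and roots are isomorphic.
\end{example}

\end{document}
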